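# Exact tail asymptotics for join-the-shortest-queue with arbitrary routing constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi, Sakuma and Miyazawa proved that, when one Poisson stream joins the shortest of $k$ exponential queues, the stationary probability of the state $n\mathbf 1+h$ is asymptotic to $c_h\rho^{kn}$ for each fixed $h$. They left open the extension to dedicated streams. We treat any number of servers and any family of streams, each restricted to its own set of servers. The rate $\rho^k$ is replaced by the product $R$ of the balanced server loads. For identical servers, $R$ is the decay rate for all stable arrival rates, and the decay is exactly geometric outside finitely many hyperplanes. For heterogeneous servers we give explicit inequalities which, outside a null set of parameters, are necessary and sufficient for exactly geometric decay at rate $R$. The convergence holds in $\ell^1$ over $h$, with exponentially small error. We also find the exact asymptotics of the total queue length in every stable system.

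## 1. Introduction

### 1.1 The model

There are $k$ single-server queues, indexed by $J=\{1,\dots,k\}$, with exponential service rates $\mu_i>0$. Let $\mathcal A$ be a family of nonempty sets with union $J$. For each $A\in\mathcal A$, an independent Poisson stream of rate $\lambda_A>0$ joins a shortest queue in $A$, with ties broken uniformly. This covers dedicated streams, power-of-$d$ routing and load balancing on graphs.

Write $x(S)=\sum_{i\in S}x_i$, $|x|=\sum_i|x_i|$, $\mathbf 1=(1,\dots,1)$ and $\Lambda(S)=\sum_{A\subseteq S}\lambda_A$. We assume the stability condition [1, 2]
$$\rho_*:=\max_{S\neq\emptyset}\Lambda(S)/\mu(S)<1 .$$
Let $L$ have the stationary law $\pi$, and put
$$M=\min_iL_i,\qquad Y=L-M\mathbf 1,\qquad N=|L| .$$
Throughout, $h$ ranges over the vectors in $\mathbb Z_+^k$ with minimum $0$.

### 1.2 Previous results

For $\mathcal A=\{J\}$ and $\rho=\lambda_J/\mu(J)$, Kobayashi, Sakuma and Miyazawa [7] proved that
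$$\rho^{-kn}\,\mathbb P(M=n,Y=h)\to c_h>0\quad\text{for each fixed }h .$$
This extended the two-queue results of [6, 15]. For the marginal $\mathbb P(M=n)$ they obtained the logarithmic rate. Their concluding remarks pose dedicated streams and marginal distributions as open problems.

With dedicated streams, sharp results are known for $k=2$. Exact asymptotics are due to Foley and McDonald [1], Kurkova and Suhov [8], and Li, Miyazawa and Zhao [9]. Miyazawa [12] found the decay rates for all parameters.

For general $k$, Puhalskii and Vladimirov [13] proved a sample-path large deviation principle, which does not give explicit stationary asymptotics; see also [14]. For one stream, identical servers and load near $1$, Jhunjhunwala, Hurtado-Lange and Maguluri [5] bound $\mathbb P(N>n)$ between multiples of $\rho^n$ and $n\rho^n$. To my knowledge, [7] remains the strongest exact result for $k\ge3$.

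### 1.3 New results

For $U\subseteq J$, the *reduced system on $U$* is obtained by discarding the streams disjoint from $U$ and replacing every other $A$ by $A\cap U$.

Since $\Lambda$ is supermodular, there is a largest set maximizing $\Lambda(S)/\mu(S)$. Call it a *block*, and call the maximum its *load*. Pass to the reduced system on the remaining servers and repeat. This partitions $J$ into blocks $B$ with strictly decreasing loads $\rho_B\in(0,1)$. It is the classical decomposition of a supermodular function [3].

The *home* of a stream is the block of smallest load that it meets. For $T\subseteq B$, let $\Lambda_B(T)$ be the total rate of the streams $A$ with home $B$ and $A\cap B\subseteq T$. By construction,
$$\Lambda_B(T)\le\rho_B\,\mu(T),\quad\text{with equality for }T=B. \tag{1}$$
Put $\rho_i=\rho_B$ for $i\in B$, and define the rate $R$ and the *speeds* $v_B$ by
$$R=\prod_{i\in J}\rho_i,\qquad v_B=\frac{(1-\rho_B)\mu(B)}{|B|}.$$
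Write $B\prec B'$ if $B\ne B'$ and some stream with home $B'$ meets $B$. In the following conditions, $B$ ranges over all blocks and $T$ over the nonempty proper subsets of $B$.

- **(P)** (pooling) $\Lambda_B(T)/\rho_B-\rho_B\mu(T)\le |T|\,v_B$.
- **(O)** (ordering) $v_B\le v_{B'}$ whenever $B\prec B'$.
- **(N)** (nondegeneracy) $\Lambda_B(T)<\rho_B\mu(T)$.

Call the system *generic* if (N) holds, no instance of (P) is an equality, and the speeds are distinct. For fixed $\mathcal A$, the nongeneric parameters lie in finitely many algebraic hypersurfaces.

**Theorem 1 (exact asymptotics).** If the system is generic and satisfies (P) and (O), there are constants $c_h>0$ and $\delta>0$ such that
$$\sum_h\big|R^{-n}\,\mathbb P(M=n,Y=h)-c_h\big|=O(e^{-\delta n}). \tag{2}$$

**Theorem 2 (decay rate and sharpness).**

(a) In every stable system, for every $\varepsilon>0$, we have $\pi(x)\le C_\varepsilon e^{\varepsilon|x|}\prod_i\rho_i^{x_i}$.

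(b) If (P) and (O) hold, then $\mathbb P(M=n)^{1/n}\to R$, and $\mathbb P(M=n,Y=h)^{1/n}\to R$ for every $h$.

(c) If (N) holds and (P) or (O) fails, then $\limsup_n\mathbb P(M=n)^{1/n}<R$.

Thus a generic system satisfies (2) if and only if it satisfies (P) and (O).

Call a nonempty set $S$ *critical* if $\Lambda(S)=\rho_*\mu(S)$. Let $m$ be the largest length of a chain $S_1\subsetneq\dots\subsetneq S_m$ of critical sets.

**Theorem 3 (total queue length).** In every stable system there are $\delta>0$ and a polynomial $p$ of degree exactly $m-1$ such that
$$\mathbb P(N=n)=\rho_*^{\,n}\big(p(n)+O(e^{-\delta n})\big).$$

**Corollary 4 (identical servers).** Suppose all $\mu_i$ are equal. For every $k$, every $\mathcal A$ and all stable arrival rates, $\mathbb P(M=n)^{1/n}\to R$. Outside finitely many hyperplanes of arrival rates, (2) holds.

*Proof.* Here $v_B=(1-\rho_B)\mu_1$. So the speeds are distinct, (O) holds, and (P) is the same as (1). A failure of (N) is one of finitely many nontrivial linear equations in $(\lambda_A)$. ∎

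For example, take $\mu_i=1$, dedicated rates $\lambda_i\ge0$, and one stream of rate $\lambda_0>0$ that may join any queue. Then
$$R=\prod_i\max(\lambda_i,\omega),\qquad\text{where }\sum_i(\omega-\lambda_i)^+=\lambda_0 .$$
For power-of-$d$ routing with $d\ge2$ and identical servers, there is one block and (N) holds, so (2) holds with $R=\rho_*^k$.

The conclusions are also stronger in the original model.

**Corollary 5 (the model of [7]).** Let $\mathcal A=\{J\}$, with arbitrary $\mu_i$ and $\rho<1$. Then (2) holds with $R=\rho^k$. Moreover, with positive constants,
$$\mathbb P(M=n)\sim C_M\rho^{kn},\qquad \mathbb P(L_i=n)\sim C_i\rho^{kn},\qquad \mathbb P(N=n)\sim C_N\rho^n .$$

We do not determine the decay rate of $M$ for heterogeneous servers violating (P) or (O), or its exact asymptotics in nongeneric cases.

The picture behind Theorem 1 is that each block climbs at its own speed $v_B$. Slower blocks start earlier, and all blocks meet at level $n$. The change of measure we use is a blockwise version of that in [1]. The drift estimate within a block follows the quadratic Lyapunov arguments of [7, 10].

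## 2. Lyapunov estimates

Positive constants $C,c,\delta$ may change from line to line. Let $Q$ be the generator, $P_t=e^{tQ}$, and $q=\Lambda(J)+\mu(J)$. The arrival rate $a_i(x)$ to queue $i$ depends only on the ordering of the coordinates of $x$, so it takes finitely many values. The lemmas in Sections 2 and 4 hold for any partition with distinct loads in $(0,1)$ that satisfies (1).

We use the following standard fact, which follows by uniformization from [11, Chapter 15].

**(E)** Suppose an irreducible countable chain with bounded rates satisfies $QV\le-cV+C$, where $V\ge1$ has finite sublevel sets. Then it has a stationary law $\pi$, with $\pi V<\infty$ and $P_tV\le e^{-ct}V+C/c$. Moreover, for some $c',C'>0$,
$$\sum_x|P_t(y,x)-\pi(x)|V(x)\le C'e^{-c't}V(y),\qquad \mathbb E_ye^{c'\tau}\le C'V(y),$$
where $\tau$ is the number of jumps needed to reach a fixed state.

Say that a nonempty set $T$ is *on top* at $x\in\mathbb Z_+^k$ if $\min_{i\in T}x_i>\max_{j\notin T}x_j$, where $\max\emptyset=0$. For a function $F$, let $F_T(x)$ be its value after the coordinates outside $T$ are set to $0$. The first lemma does not require stability.

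**Lemma 1.** Suppose all increments $F(x+e_i)-F(x)$ lie in $[a,b]\subset(0,\infty)$. Let $\alpha\in\mathbb R$, and suppose $Qe^{F_T}(x)\le\alpha e^{F_T(x)}$ whenever $T$ is on top at $x$. Then for every $\alpha'>\alpha$ there is $V\ge1$ with $V\asymp e^F$ and $QV\le\alpha'V-\alpha$.

*Proof.* We may assume $F(0)=0$. Fix $D>0$, set $r_{k+1}=0$ and $r_j=D+b+b(r_{j+1}+D)/a$, and define
$$V_T=\exp(F_T-r_1-\dots-r_{|T|}),\qquad V=\sum_{T\subseteq J}V_T .$$
Then $V_\emptyset=1$ and $V\asymp e^F$.

Suppose $T\ne\emptyset$ and $V_T(x)\ge e^{-D}V(x)$. Comparing $V_T$ with $V_{T\setminus\{i\}}$ and $V_{T\cup\{j\}}$ gives
$$bx_i\ge r_{|T|}-D\quad(i\in T),\qquad ax_j\le r_{|T|+1}+D\quad(j\notin T).$$
So $T$ is on top, and $QV_T(x)\le\alpha V_T(x)$. Every other nonempty $T$ satisfies, at $x$,
$$QV_T\le qe^bV_T\le\alpha V_T+(qe^b+|\alpha|)e^{-D}V .$$
Sum over $T\neq\emptyset$ and take $D$ large. ∎

Put
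$$\Psi(x)=\prod_i\rho_i^{-x_i},\qquad w(x)=\Psi(x)\pi(x),\qquad \ell_B(x)=x(B)/|B| .$$
The *twisted chain* of a block $B$ lives on $\mathbb Z^B$, with no boundary. Each stream $A$ with home $B$ arrives at rate $\lambda_A/\rho_B$ and joins a shortest queue in $A\cap B$. Coordinate $i$ decreases at rate $\rho_B\mu_i$. Let $\tilde Q_B$ be its generator, and let $\tilde Q=\sum_B\tilde Q_B$. By (1), $x(B)$ is then a random walk with up-rate $\mu(B)$ and down-rate $\rho_B\mu(B)$. Hence $\tilde Q\ell_B=v_B$, and $\tilde Q$ has total jump rate $q$.

Let $T$ be on top at $x$, and set $\chi_T(x)=-Q\Psi_T(x)/\Psi_T(x)$. Only streams contained in $T$ feed $T$, and the home of a stream maximizes $\rho_i^{-1}$ over that stream's servers. Therefore
$$-\chi_T(x)=\sum_{i\in T}\Big[a_i(x)(\rho_i^{-1}-1)-\mu_i(1-\rho_i)\Big]\le\sum_B(1-\rho_B)\Big[\frac{\Lambda_B(T\cap B)}{\rho_B}-\mu(T\cap B)\Big]\le0. \tag{3}$$
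The quantity $\chi_T(x)$ takes finitely many values.

Call $T$ *closed* if it is a union of blocks and $B\prec B'\subseteq T$ implies $B\subseteq T$. Suppose (N) holds and $\chi_T(x)=0$. Equality in the second inequality of (3) makes $T$ a union of blocks. Equality in the first forces every stream with home in $T$ to be routed at $x$ into its home, so that stream is contained in $T$. Thus, under (N),
$$\chi_T(x)=0\ \Longrightarrow\ T\text{ is closed, and }\ Q(\Psi_Tg_T)(x)=\Psi_T(x)\,\tilde Qg_T(x)\ \text{ for all }g. \tag{4}$$

**Proof of Theorem 2(a).** If $T$ is on top at $x$, then $s\mapsto Q\Psi_T^s(x)/\Psi_T^s(x)$ is one of finitely many strictly convex functions. It vanishes at $0$ and is nonpositive at $1$ by (3), so it is negative on $(0,1)$. Lemma 1 and (E) give $\pi(\Psi^s)<\infty$ for every $s<1$, which proves (a). ∎

Taking $s=1/2$ in this argument also gives a constant $c_0>0$ with
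$$\|P_t(y,\cdot)-\pi\|_1\le Ce^{-c_0t}\Psi(y)^{1/2}. \tag{5}$$

**Lemma 2.** Assume (N). Let $f$ be Lipschitz and $0<\beta<\beta_1$. Suppose $\tilde Qf_T(x)\le-\beta_1$ whenever $T$ is closed and on top at $x$. Then for every sufficiently small $\eta>0$ there is $C$ such that $w\le Ce^{-\eta f}$ and
$$\Psi(x)\,|P_t(y,x)-\pi(x)|\le C\,\Psi(y)\,e^{\eta(f(y)-f(x)-\beta t)}. \tag{6}$$

*Proof.* Put $F=\log\Psi+\eta f$, and let $T$ be on top at $x$. Then $e^{-F_T}Qe^{F_T}=-\chi_T+O(\eta)$ at $x$, uniformly. If $\chi_T(x)=0$, this expression equals $\eta\tilde Qf_T+O(\eta^2)$ by (4). Fix $\beta'\in(\beta,\beta_1)$. For small $\eta$, Lemma 1 gives $V\asymp\Psi e^{\eta f}$ with $QV\le-\eta\beta'V+C$. The first claim follows from $\pi V<\infty$.

Write $t=s+u$ with $u=t\beta/\beta'$, and let $\Delta=P_s(y,\cdot)-\pi$. For small $\eta$ we have $\Psi^{1/2}\le CV$. By (E) and (5),
$$V(x)|P_t(y,x)-\pi(x)|\le\sum_z|\Delta(z)|\,P_uV(z)\le CV(y)\big(e^{-\eta\beta t}+e^{-c_0s}\big).$$
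Since $c_0$ and $s/t$ do not depend on $\eta$, we have $c_0s\ge\eta\beta t$ for small $\eta$. ∎

## 3. The decay rate

**Proof of Theorem 2(c).** It suffices to find a linear $f$ with $f(\mathbf 1)>0$ that satisfies the hypothesis of Lemma 2. Indeed, then
$$\mathbb P(M=n)\le CR^ne^{-\eta nf(\mathbf 1)}\sum_he^{-\eta f(h)}/\Psi(h),$$
and the sum is finite for small $\eta$.

Suppose (P) fails for $T_0\subset B$. The twisted drift of $x(T_0)$ is always at least $\Lambda_B(T_0)/\rho_B-\rho_B\mu(T_0)$. Write this number as $\gamma v_B$, so that $\gamma>|T_0|$. Take
$$f(x)=\gamma\ell_B(x)-x(T_0)-\varepsilon x(J).$$
If instead $B\prec B'$ and $v_B>v_{B'}$, take
$$f(x)=\ell_{B'}(x)/v_{B'}-\ell_B(x)/v_B-\varepsilon x(J).$$
In both cases $\tilde Qf_T\le-\varepsilon\min_Bv_B$ for every nonempty closed $T$, and $f(\mathbf 1)>0$ for small $\varepsilon>0$. ∎

**Proof of Theorem 2(b).** The upper bound follows by summing (a) over $h$.

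For the lower bound we use the supply–demand theorem [4] in the following form. Suppose $d_i\ge0$, $d(B)=\Lambda_B(B)$, and $\Lambda_B(T)\le d(T)$ for all $T\subseteq B$. Then the streams with home $B$ can be split over their sets $A\cap B$ so that queue $i$ receives rate exactly $d_i$. By (1) this applies to $d_i=\rho_B\mu_i$. By (P) it also applies to $d_i=\rho_B(v_B+\rho_B\mu_i)$.

Start the system empty, and drive it by Poisson processes of arrivals and potential services. Let $t_n=n/\min_Bv_B$. Define a new law $\hat{\mathbb P}$ as follows. During $[t_n-n/v_B,\,t_n]$, multiply the rates of the streams with home $B$ by $1/\rho_B$, and the service rates in $B$ by $\rho_B$. The routing rule and the total rate $q$ are unchanged. Denote the new rates by $\hat\lambda_A(t)$ and $\hat\mu_i(t)$.

The drift at a state $x$ is
$$b(t,x)=\sum_A\hat\lambda_A(t)\,p_A-\hat\mu(t)+u,$$
where $p_A$ is a probability vector on the minimizers of $x$ in $A$, and $u\ge0$ is supported on the zero coordinates of $x$.

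Put $z_i(t)=(n-v_B(t_n-t))^+$ for $i\in B$. By (O), $z(t)$ attains its minimum over each $A$ on the home of $A$. The two splittings above therefore show that $\dot z$ has the same form as $b$, with vectors $p_A'$ and $u'$ associated with $z(t)$ in place of $x$. From the supports of these vectors,
$$(x-z)\cdot(p_A-p_A')\le0,\qquad (x-z)\cdot(u-u')\le0 .$$
Hence $(x-z)\cdot(b-\dot z)\le0$. By Dynkin's formula, the queue-length process satisfies $\hat{\mathbb E}\|X(t)-z(t)\|_2^2\le qt$. So, with $\hat{\mathbb P}$-probability tending to $1$, $X(t_n)$ lies in the ball $E_n$ of radius $n^{2/3}$ about $n\mathbf 1$.

The log-likelihood ratio $\log(d\hat{\mathbb P}/d\mathbb P)$ equals $\sum_BZ_B\log(1/\rho_B)$. Here $Z_B$ counts the arrivals with home $B$ minus the potential services in $B$, during $[t_n-n/v_B,t_n]$. Under $\hat{\mathbb P}$ this sum has mean $n\log(1/R)$ and variance $O(n)$. Consequently,
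$$\pi(E_n)\ge\pi(0)P_{t_n}(0,E_n)\ge R^ne^{-o(n)} .$$
The balance equations give
$$\pi(x)\ge(\mu_i/q)\,\pi(x+e_i). \tag{7}$$
Let $n'=n+\lceil2n^{2/3}\rceil$. For large $n$, every point of $E_{n'}$ dominates $n\mathbf 1+h$ and is within distance $O(n^{2/3})$ of it. There are polynomially many such points, so (7) gives $\pi(n\mathbf 1+h)\ge R^ne^{-o(n)}$. ∎

## 4. Exact asymptotics

Until the end of the proof of Theorem 1, the system is generic and satisfies (P) and (O). Call a function $g$ on a lattice *decaying* if $|g(x)|\le Ce^{-c|x|}$. Convolutions of decaying functions are decaying.

### 4.1 The queues in a block stay together

Let $d(x)$ be the Euclidean norm of the vector $x^\perp$ defined by $x_i^\perp=x_i-\ell_B(x)$ for $i\in B$.

**Lemma 3.**

(i) There is $\delta_0>0$ such that $w(x)\le C_\varepsilon e^{\varepsilon|x|-\delta_0d(x)}$ for every $\varepsilon>0$.

(ii) The twisted chain of $B$, taken modulo the diagonal $\mathbb Z\mathbf 1_B$, has a strictly positive stationary law $\nu_B$. The number $\tau$ of jumps needed to reach the diagonal satisfies $\mathbb E_ye^{c\tau}\le Ce^{C|y|}$.

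*Proof.* Let $b=b(x)$ be the drift vector of $\tilde Q$, and let $T_j=\{i\in B:x_i\ge j\}$. Then $b(T_j)=\Lambda_B(T_j)/\rho_B-\rho_B\mu(T_j)$. Summation by parts and the strict form of (P) give
$$\sum_{i\in B}x_i^\perp b_i=\sum_{j=\min_Bx+1}^{\max_Bx}\big(b(T_j)-|T_j|v_B\big)\le-c\,(\max_Bx-\min_Bx).$$
Thus $x^\perp\cdot b\le-c\,d(x)$.

For $D\ge1$ put $s=(D^2+d^2)^{1/2}$. Its gradient is $x^\perp/s$, and its Hessian has norm at most $1/D$. Let $G=\delta_0s-\varepsilon x(J)$ with $0\le\varepsilon\le\delta_0$, and put $\theta=\delta_0d/s+\varepsilon\le2\delta_0$. If $\delta_0$ is small, Taylor expansion gives
$$e^{-G}\tilde Qe^G\le-c\theta+C\theta^2+C/D\le-\tfrac c2\,\theta+C/D, \tag{8}$$
with constants independent of $\varepsilon$ and $D$. The same estimate holds for any nonempty subfamily of blocks.

For (i), take $\varepsilon>0$ and $F=\log\Psi+G$. Let $T$ be on top at $x$. If $\chi_T(x)>0$, then $e^{-F_T}Qe^{F_T}\le-\chi_T+C\delta_0$, which is uniformly negative for small $\delta_0$. If $\chi_T(x)=0$, then (4) and (8) make this expression uniformly negative once $D=D(\varepsilon)$ is large. Lemma 1 and (E) give $\pi(e^F)<\infty$, which proves (i).

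For (ii), use (8) for the single block $B$, with $\varepsilon=0$ and $D$ large. The right side is uniformly negative outside a finite subset of the quotient. The quotient chain is irreducible, using services alone. Apply (E). ∎

We regard $\nu_B$ as a function on $\mathbb Z^B$ that is invariant under diagonal shifts. Let $\tilde P_t^B=e^{t\tilde Q_B}$.

**Lemma 4.** If $\sigma$ is a decaying signed function on $\mathbb Z^B$, then for $x\in\mathbb Z_+^B$,
$$\int_0^\infty\sigma\tilde P^B_t(x)\,dt=\frac{\sum_y\sigma(y)}{v_B}\,\nu_B(x)+O(e^{-c|x|}).$$

*Proof.* Lemma 3(ii) and Jensen's inequality give $\sum_y|\sigma(y)|\,\mathbb E_ye^{c(|y|+\tau)}<\infty$ for small $c$. Until it reaches the diagonal, the chain stays within distance $|y|+\tau$ of the origin. Hence its $\sigma$-weighted occupation measure before that time is decaying. So is
$$\alpha(j)=\sum_y\sigma(y)\,\mathbb P_y(\text{the diagonal is first hit at }j\mathbf 1_B).$$

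Now consider one cycle from $0$, ending at the first jump that lands on the diagonal. Let $\zeta$ be its duration, $\xi\mathbf 1_B$ its endpoint, and $\gamma$ its expected occupation measure. As above, $\gamma$ and the law of $\xi$ are decaying. Wald's identity and the cycle formula give
$$\mathbb E\xi=v_B\,\mathbb E\zeta>0,\qquad\sum_{j\in\mathbb Z}\gamma(x-j\mathbf 1_B)=\nu_B(x)\,\mathbb E\zeta .$$
Also $\mathbb P(\xi=-1)>0$, since the cycle may consist of one service at each queue.

Let $\Gamma(j)$ be the expected number of visits to $j$ by the random walk from $0$ with step $\xi$. For $|z|$ slightly below $1$, we have $\sum_j\Gamma(j)z^j=(1-\mathbb Ez^\xi)^{-1}$. The only zero of $1-\mathbb Ez^\xi$ on the unit circle is a simple zero at $1$. Subtracting $((1-z)\mathbb E\xi)^{-1}$ therefore leaves a function analytic near the circle. So $\Gamma(j)-1_{\{j\ge0\}}/\mathbb E\xi$ is decaying.

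By the strong Markov property, the integral in the lemma equals $\sum_j(\alpha*\Gamma)(j)\,\gamma(x-j\mathbf 1_B)$ plus a decaying function. Up to a decaying function, this is
$$\frac{\sum_y\sigma(y)}{\mathbb E\xi}\sum_{j\ge0}\gamma(x-j\mathbf 1_B).$$
For $x\ge0$, the omitted terms with $j<0$ sum to $O(e^{-c|x|})$. ∎

### 4.2 Removing the slowest block

Let $B$ be the block of smallest speed, and let $U=J\setminus B$. By (O) and the distinctness of the speeds, the streams with home $B$ are exactly those contained in $B$. Hence the remaining blocks, with their loads and functions $\Lambda_{B'}$, satisfy (1) and all our hypotheses in the reduced system on $U$. In particular, that system is stable.

Mark its objects with the index $U$, and put $\ell^*=\max_{B'\ne B}\ell_{B'}$. If $U=\emptyset$, put $w_U=\Psi_U=1$ and $\ell^*=0$.

**Lemma 5.** There is $C_B>0$ with the following property. For every $\varepsilon>0$ there is $\delta>0$ such that
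$$w(x)=C_B\,\nu_B(x_B)\,w_U(x_U)+O(e^{-\delta|x|})$$
uniformly over $x\in\mathbb Z_+^k$ with $\ell_B(x)\ge(1+\varepsilon)\ell^*(x)$.

*Proof.* **Step 1: comparison with a product chain.** On $\mathbb Z^B\times\mathbb Z_+^U$ let $Q^0=\tilde Q_B+Q_U$. Put
$$u(x)=\rho_B^{-x(B)}\pi(x),\qquad \bar Q(y,x)=\rho_B^{\,y(B)-x(B)}Q(y,x),$$
both extended by zero. Then $u\bar Q=0$. Define
$$\sigma=-uQ^0=u(\bar Q-Q^0).$$
The rows of $\bar Q$ and $Q^0$ agree wherever $B$ is on top. So only the set $Z\subseteq\mathbb Z_+^k$ on which $B$ is not on top contributes to $\sigma$.

Each coordinate of $y$ is within $d(y)$ of its block average. Hence, within distance $1$ of $Z$,
$$\ell_B(y)\le\ell^*(y)+2d(y)+C,\qquad |y|\le C\big(1+\ell^*(y)+d(y)\big). \tag{9}$$
Since $u\Psi_U=w$, Lemma 3(i) and (9) show that
$$|\sigma|\,\Psi_U\,e^{\delta_0d/2-\beta\ell^*}\ \text{ is decaying for every }\beta>0. \tag{10}$$
As $\Psi_U\ge e^{c\ell^*}$, the function $\sigma$ is itself decaying. The same argument shows that $u1_Z$ is decaying. We may therefore sum by rows:
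$$\sum_x\sigma(x)=(1-\rho_B)\sum_{y\in Z}u(y)\sum_{i\in B}\Big(\frac{a_i(y)}{\rho_B}-\mu_i1_{\{y_i>0\}}\Big).$$
Each inner sum is nonnegative, because $\sum_{i\in B}a_i(y)\ge\Lambda(B)=\rho_B\mu(B)$. It is positive at $y=0$. Thus $C_B:=v_B^{-1}\sum_x\sigma(x)>0$.

**Step 2: an integral representation.** The weight $g(x)=\rho_B^{x(B)/2}$ satisfies
$$Q^0g=-\mu(B)(1-\sqrt{\rho_B})^2g,\qquad \sum_xu(x)g(x)\le\pi(\Psi^{1/2})<\infty .$$
The operator $Q^0$ is bounded on $\ell^1$ with weight $g$, and $ue^{tQ^0}\to0$ in that space. Integrating $\frac d{dt}ue^{tQ^0}=-\sigma e^{tQ^0}$ gives
$$w(x)=\Psi_U(x_U)\int_0^\infty\sum_y\sigma(y)\,\tilde P^B_t(y_B,x_B)\,P_t^U(y_U,x_U)\,dt. \tag{11}$$
If $P^U_t(y_U,x_U)$ is replaced by $\pi_U(x_U)$, Lemma 4 turns the right side into
$$w_U(x_U)\big(C_B\nu_B(x_B)+O(e^{-c|x_B|})\big).$$
In the region considered, $|x_B|\ge\ell_B(x)\ge|x|/k$. By Theorem 2(a) for the reduced system, the error term here is $O(e^{-\delta|x|})$. If $U=\emptyset$, the proof is complete.

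**Step 3: the cost of the replacement.** Choose $v_B<v'<v''<\min_{B'\ne B}v_{B'}$. Take $\eta>0$ small and put $\eta'=(1+\varepsilon/2)\eta$. Chernoff's bound for the random walk $\ell_B$ gives
$$\tilde P_t^B(y_B,x_B)\le e^{\eta(\ell_B(y)-\ell_B(x)+v't)} .$$
The drift of a maximum is at least the drift of a maximizing term. So Lemma 2 applies to the reduced system with $f=-\ell^*$ and $\beta=v''$, and gives
$$\Psi_U(x_U)\,|P_t^U(y_U,x_U)-\pi_U(x_U)|\le C\,\Psi_U(y_U)\,e^{\eta'(\ell^*(x)-\ell^*(y)-v''t)} .$$
The product of these two bounds is integrable in $t$. The replacement therefore changes (11) by at most
$$Ce^{-\eta\ell_B(x)+\eta'\ell^*(x)}\sum_y|\sigma(y)|\,\Psi_U(y_U)\,e^{\eta\ell_B(y)-\eta'\ell^*(y)} .$$
By (9), the exponent in the sum is at most $2\eta d(y)-\varepsilon\eta\ell^*(y)/2+C$. By (10), the sum is finite if $\eta\le\delta_0/4$. The prefactor is $O(e^{-\delta|x|})$, because $\ell^*(x)\le\ell_B(x)/(1+\varepsilon)$ and $\ell_B(x)\ge|x|/k$. ∎

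### 4.3 Proof of Theorem 1

Number the blocks $B_1,\dots,B_r$ by increasing speed. Put
$$g_j=\ell_{B_j}-\ell_{B_{j+1}}\ \ (j<r),\qquad g_r=\ell_{B_r},\qquad \nu(x)=\prod_B\nu_B(x_B)\le1 .$$
Apply Lemma 5 successively to the reduced systems. This gives $C_*>0$ such that, for each $\varepsilon>0$ and some $\delta=\delta(\varepsilon)>0$,
$$w(y)=C_*\nu(y)+O(e^{-\delta|y|})\quad\text{if }y\ge0\text{ and }g_j(y)\ge\varepsilon|y|\text{ for all }j\le r. \tag{12}$$
It remains to carry this estimate to the diagonal, where the blocks interact.

**Convergence.** Let $Q^{\rm free}$ be the original generator on $\mathbb Z^k$, with the boundary removed. Define
$$K(y,x)=(I+Q^{\rm free}/q)(y,x)\,\frac{\Psi(x)}{\Psi(y)},\qquad \tilde K=I+\tilde Q/q .$$
The kernel $K$ is nonnegative, nearest-neighbour, and invariant under shifts by $\mathbf 1$. The balance equations give $w(x)=wK(x)$ when $\min_ix_i\ge1$. Hence
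$$w(x)=wK^t(x)\quad\text{if }\min_ix_i\ge t. \tag{13}$$

If every stream is routed at $y$ into its home, then $K(y,\cdot)=\tilde K(y,\cdot)$. Otherwise, by (3) with $T=J$, the row $K(y,\cdot)$ has mass at most $1-c$. For $j<r$, the $\tilde K$-drift of $g_j$ is a negative constant. So we can fix $\eta,\beta\in(0,1)$ such that $Ke^{\eta g_j}\le e^{-3\eta\beta}e^{\eta g_j}$ for all $j<r$. Then
$$K^t(y,x)\le e^{\eta(g_j(y)-g_j(x)-3\beta t)}\qquad(j<r). \tag{14}$$

Let $t=\lfloor n/2\rfloor$ and $|h|\le\beta t$, and let $x$ be $n\mathbf 1+h$ or $(n+1)\mathbf 1+h$. Only $O(n^k)$ states $y$ contribute to (13), and all their coordinates lie in $[n/2,Cn]$. If $g_j(y)\le\beta t$ for some $j<r$, then (14) gives $K^t(y,x)\le e^{-\eta\beta t}$. By Theorem 2(a), such states contribute $O(e^{-\delta n})$ to both $wK^t(x)$ and $\nu K^t(x)$. All other contributing states satisfy (12) with a fixed $\varepsilon$, and $K^t\le1$. Therefore, uniformly in $h$,
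$$w(x)=C_*\,\nu K^t(x)+O(e^{-\delta n})=C_*\,\nu K^t(h)+O(e^{-\delta n}), \tag{15}$$
where the second equality is shift invariance.

Let $p_n(h)=R^{-n}\pi(n\mathbf 1+h)=w(n\mathbf 1+h)/\Psi(h)$. By (15),
$$|p_{n+1}(h)-p_n(h)|\le Ce^{-\delta n}/\Psi(h)\qquad(|h|\le\beta t).$$
By Theorem 2(a), the sum of $p_n(h)+p_{n+1}(h)$ over $|h|>\beta t$ is exponentially small in $n$. Hence $\|p_{n+1}-p_n\|_1=O(e^{-\delta n})$. This proves (2) with constants $c_h\ge0$.

**Positivity.** The measure $\nu$ is invariant for $\tilde K$. Let $X^*$ be the chain with the reversed kernel $K^*(x,y)=\nu(y)\tilde K(y,x)/\nu(x)$. Modulo the lattice spanned by the vectors $\mathbf 1_B$, it is irreducible and positive recurrent. By the ergodic theorem, each $X^*_i(t)/t$ converges almost surely. By recurrence, the limit is the same for all $i$ in a block $B$. It therefore equals the stationary mean increment of $\ell_B$, which is $-v_B/q$.

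Let
$$\Omega=\{x:\min_{B_j}x>\max_{B_{j+1}}x\ \text{ for all }j<r\},\qquad h^0=D\sum_j(r-j)\mathbf 1_{B_j}.$$
The gaps between consecutive blocks of $X^*$ tend to $+\infty$, and $K^*$ is invariant under shifts of each block. So, for a large integer $D$, the chain started at $h^0$ stays in $\Omega$ forever with probability at least $1/2$.

By (O), the home of each stream is the fastest block it meets. Hence the rows of $K$ and $\tilde K$ agree on $\Omega$. Restricting to paths in $\Omega$ and reversing them gives $\nu K^t(h^0)\ge\nu(h^0)/2$ for all $t$. By (15), $c_{h^0}>0$.

For any $h$, the state $(n+|h|)\mathbf 1+h^0$ dominates $n\mathbf 1+h$, at a distance independent of $n$. So (7) gives $c_h>0$. ∎

## 5. The total queue length

We now assume only stability. Put $z_*=1/\rho_*$ and
$$\kappa_S(z)=\Lambda(S)(z-1)+\mu(S)(z^{-1}-1),$$
$$b_S=-\kappa_S(z_*)=(1-\rho_*)\big(\mu(S)-\Lambda(S)/\rho_*\big)\ge0 .$$
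A nonempty $S$ is critical exactly when $b_S=0$.

Write $U=J\setminus S$, and let $Q_U$ be the generator of the reduced system on $U$, which may be unstable. For $1<s<z_*$, let $\mathcal B_{U,s}$ be the Banach space of complex functions on $\mathbb Z_+^U$ with norm $\sup_x|\phi(x)|s^{-|x|}$. The operator $Q_U$ is bounded on this space. For $U=\emptyset$, the space is $\mathbb C$ and $Q_U=0$.

**Lemma 6.** Let $S\ne\emptyset$. On $\mathcal B_{U,s}$, the inverse $(Q_U+\kappa_S(z))^{-1}$ exists and is analytic near the circle $|z|=z_*$, except for a simple pole at $z_*$ when $S$ is critical.

*Proof.* If $T\subseteq U$ is on top in the reduced system, then
$$Q_Us^{x(T)}=\big(\kappa_{S\cup T}(s)-\kappa_S(s)\big)s^{x(T)} .$$
The coefficient is strictly convex in $\log s$, vanishes at $s=1$, and is at most $b_S$ at $s=z_*$. So it is strictly less than $b_S$ for $1<s<z_*$. Apply Lemma 1 with $F(x)=|x|\log s$.

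If $b_S>0$, we may take $\alpha\ge0$ in that lemma, and obtain $Q_UV\le\alpha'V$ with $\alpha'<b_S$. Then $\|e^{tQ_U}\|\le Ce^{\alpha't}$, so $(Q_U-\zeta)^{-1}$ is analytic for $\operatorname{Re}\zeta>\alpha'$.

If $b_S=0$, then (E) applies, and $e^{tQ_U}$ converges exponentially fast in norm to a rank-one projection. Taking Laplace transforms shows that $(Q_U-\zeta)^{-1}$ is analytic for $\operatorname{Re}\zeta>-c$, except for a simple pole at $0$.

On the circle, $\operatorname{Re}(-\kappa_S(z))\ge b_S$, with equality only at $z=z_*$. For critical $S$ we have $\kappa_S'(z_*)=\rho_*(1-\rho_*)\mu(S)\neq0$. Substituting $\zeta=-\kappa_S(z)$ finishes the proof. ∎

By Theorem 2(a), the formula
$$\Phi_S(z)\phi=\mathbb E\big[z^{L(S)}\phi(L_U)\big]$$
defines an analytic function on $|z|<z_*$ with values in the dual of $\mathcal B_{U,s}$. Let $m(S)$ be the largest length of a chain of critical subsets of $S$.

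**Lemma 7.** For every $S$ and every $s\in(1,z_*)$, the function $\Phi_S$ extends to a disc of radius greater than $z_*$. Its only possible singularity there is a pole at $z_*$ of order at most $m(S)$.

*Proof.* We use induction on $|S|$. The function $\Phi_\emptyset$ is constant. For $S\ne\emptyset$ and $\psi\in\mathcal B_{U,s}$, define $e(x)$ by
$$Q\big(z^{x(S)}\psi(x_U)\big)=z^{x(S)}\big[(Q_U+\kappa_S(z))\psi(x_U)+e(x)\big]. \tag{16}$$
Then $|e(x)|\le C\|\psi\|s^{x(U)}$, locally uniformly in $z\ne0$. Also $e(x)=0$ when $S$ is on top.

Put $\bar x=\max_{j\in U}x_j$. For $i\in S$, the function $e$ depends on $x_i$ only through $\min(x_i,\bar x+1)$. Indeed, this truncation changes neither the set of idle servers nor the routing of a stream that meets $U$. A stream contained in $S$ has the same effect whichever queue it joins.

Let $\Theta_i$ be the operator that substitutes $\bar x+1$ for $x_i$. These operators commute, and inclusion–exclusion gives
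$$e=\sum_{W\subseteq S}e_W,\qquad e_W=\prod_{i\in W}(I-\Theta_i)\prod_{i\in S\setminus W}\Theta_i\;e .$$
Here $e_\emptyset=0$. Each $e_W$ depends only on $x_{U\cup W}$ and is bounded by $C\|\psi\|s^{x(U)}$. It vanishes unless $x_i\le\bar x$ for all $i\in W$, so $x(W)\le k\,x(U)$ on its support.

Choose $s<s'<z_*<z_1$ with $(z_1/s')^ks\le s'$. For $|z|\le z_1$, on the support of $e_W$,
$$|z|^{x(W)}s^{x(U)}\le (s')^{x(U\cup W)} .$$
Thus $E_W(z)\psi=z^{x(W)}e_W$ defines a bounded operator from $\mathcal B_{U,s}$ to $\mathcal B_{U\cup W,s'}$. This family is locally bounded and pointwise analytic on $0<|z|<z_1$, hence analytic there.

For $0<|z|<z_*$, the test function in (16) is $\pi$-integrable. Since the rates are bounded, the left side of (16) has stationary mean zero. This gives
$$\Phi_S(z)\,\big(Q_U+\kappa_S(z)\big)=-\sum_{\emptyset\ne W\subseteq S}\Phi_{S\setminus W}(z)\,E_W(z).$$
Lemma 6 and the induction hypothesis, used with $s'$, now continue $\Phi_S$ across the circle. The order of the pole is at most
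$$\max_{W\neq\emptyset}m(S\setminus W)+1_{\{S\text{ critical}\}}\le m(S).\qquad∎$$

**Proof of Theorem 3.** Apply Lemma 7 to $\Phi_J(z)=\mathbb Ez^N$. Subtracting the principal part and using Cauchy's estimates gives the stated expansion with $\deg p\le m-1$. It remains to show that
$$\mathbb P(N\ge n)\ge c\,n^{m-1}\rho_*^n\quad\text{for large }n. \tag{17}$$

Take a chain $S_1\subsetneq\dots\subsetneq S_m$ of critical sets, and put $S_0=\emptyset$ and $\beta_j=\mu(S_j\setminus S_{j-1})$. Say that a customer has class $j$ if its stream is contained in $S_j$ but not in $S_{j-1}$. Class $j$ arrives at rate $\rho_*\beta_j$.

In the stationary system, let $W_j(t)$ be the number of class-$j$ arrivals in $[-t,0]$ minus the number of potential services at $S_j\setminus S_{j-1}$ in that interval. The $W_j$ are independent random walks. We claim that, at time $0$,
$$N\ge\sum_jW_j(t_j)\qquad\text{whenever }t_1\ge\dots\ge t_m\ge0. \tag{18}$$
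To see this, mark the class-$j$ customers that arrive in $[-t_j,0]$, for each $j$. A server in $S_j\setminus S_{j-1}$ can serve marked customers only of classes $j,\dots,m$, and these all arrive in $[-t_j,0]$. So the potential services counted in (18) bound the number of marked departures, which proves the claim.

We have $\mathbb P(\sup W_j=n_j)=(1-\rho_*)\rho_*^{n_j}$. Given this event, the time at which $W_j$ first reaches $n_j$ is a sum of $n_j$ i.i.d. variables with mean $1/((1-\rho_*)\beta_j)$.

For small fixed $\varepsilon>0$ and large $n$, there are at least $cn^{m-1}$ integer vectors $(n_j)$ with
$$\sum_jn_j=n,\qquad n_m\ge\varepsilon n,\qquad n_j/\beta_j\ge2n_{j+1}/\beta_{j+1}\quad(j<m).$$
For each of them, the event that $\sup W_j=n_j$ for all $j$ has probability $(1-\rho_*)^m\rho_*^n$. Given this event, the law of large numbers shows that the hitting times are ordered as in (18) with probability at least $1/2$, uniformly for large $n$. These events are disjoint, so (17) follows. ∎

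## 6. Proof of Corollary 5

For $\mathcal A=\{J\}$ there is one block, and $\Lambda(T)=0$ for every proper subset $T$. So the system is generic, satisfies (P) and (O), and has $m=1$. Theorems 1 and 3 give every claim except the one about $L_i$.

Suppose that, at time $0$, $L_i=n\ge1$ and $Y_i\ge s$. Let $-t$ be the time of the last arrival to queue $i$. Just before it, queue $i$ was a shortest queue, of length $n-1+j$ for some $j\ge0$. Since then there have been exactly $j$ potential services at $i$, and at least $s-1$ at the other servers. Let $\Pi_a$ denote a Poisson variable of mean $a$. Stationarity and the bound $\mathbb P(M=n)\le CR^n$ give
$$\begin{aligned}\mathbb P(L_i=n,Y_i\ge s)&\le\lambda_J\int_0^\infty\sum_{j\ge0}\mathbb P(M=n-1+j)\,\mathbb P(\Pi_{\mu_it}=j)\,\mathbb P(\Pi_{\mu(J)t}\ge s-1)\,dt\\&\le CR^n\int_0^\infty e^{-(1-R)\mu_it}\,\mathbb P(\Pi_{\mu(J)t}\ge s-1)\,dt\\&\le CR^ne^{-cs}.\end{aligned}$$
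For fixed $s$, (2) gives $R^{-n}\mathbb P(L_i=n,Y_i=s)\to R^{-s}\sum_{h:\,h_i=s}c_h$. By dominated convergence,
$$R^{-n}\,\mathbb P(L_i=n)\to\sum_hR^{-h_i}c_h\in(0,\infty).\qquad∎$$
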